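\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\H{\mathcal{H}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Ex}{\mathsf{E}\,}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\err}{\mathrm{err}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the strong converse and the reverse Shannon theorem for infinite-dimensional quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition is found for the strong converse to the entanglement-assisted coding theorem for an infinite-dimensional channel with bounded total input energy. It involves a single use of the channel and is also equivalent to the quantum reverse Shannon theorem. Only finiteness of the capacity $C(E)$ is assumed.

Under the mean energy constraint the capacity with error probability $\varepsilon$ is shown to be $C(E/(1-\varepsilon))$ for every channel, provided the constraint operator has discrete spectrum. For an arbitrary constraint operator the same formula, with or without quantum feedback, follows from the above condition. If $C(E)=o(E)$, in particular for unconstrained channels, then either all these assertions hold or the strong converse fails at every finite rate.
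\end{abstract}

\section{Introduction}

The entanglement-assisted classical capacity of a finite-dimensional channel is the maximum of the quantum mutual information \cite{BSST}. Holevo \cite{H} extended this formula to a class of infinite-dimensional channels with an energy constraint, and Holevo and Shirokov \cite[Theorem 1]{HS} proved it for an arbitrary channel and an arbitrary positive constraint operator. Their theorem concerns codes with vanishing error. It leaves open what can be achieved at higher rates.

In finite dimensions the answer is known. Above the capacity the probability of correct decoding tends to zero (the strong converse) \cite{BDHSW,GW}, even with quantum feedback \cite{CMW}. At such rates the channel can be simulated by classical communication and entanglement (the reverse Shannon theorem) \cite{BDHSW,BCR}. Berta and Cheng \cite{BC} recently obtained a one-shot duality between the two tasks and the second-order asymptotics of both.

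Infinite dimensions present two obstacles. First, there are classical memoryless channels of finite capacity without the strong converse \cite[Ch.~22]{PW}. Second, a bound on the mean energy permits a trade-off between rate and error \cite{WW}. For unassisted communication over Bosonic Gaussian channels this trade-off, and the strong converse under a cutoff of the total energy, are treated in \cite{WW,ALG}. For the classical Gaussian channel with feedback see \cite{TFT}. In the assisted case a refined direct theorem was given in \cite{KMW}, but we are not aware of a matching strong converse or simulation theorem for general infinite-dimensional channels.

In the first part of the paper (Sections 3 and 4) we characterize all channels and constraint operators for which the strong converse and the reverse Shannon theorem hold under the energy cutoff. The criterion is an analog of Feller's condition $t\,\Pb(X>t)\to0$ in the weak law of large numbers.

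In the second part (Section 5) we return to the mean energy constraint of \cite{HS} and find the capacity for every value of the error probability.

In Section 6 we obtain a dichotomy for channels whose capacity grows sublinearly with energy. We also show that for an oscillator Hamiltonian all the above assertions hold for every channel, with exponential convergence under the cutoff. The Appendix contains examples.

Lemmas \ref{split} and \ref{sim} below are infinite-dimensional versions of constructions from \cite[Sections 2.2, 2.3]{BC}, the first of them with an energy weight. The use of a minimax theorem for simulation goes back to \cite{CJT}. The round-by-round R\'enyi argument in Section 4 follows \cite{CMW}. The main new steps are the dimension-free estimate of Lemma \ref{main}, which needs no finite R\'enyi information, the construction of Lemma \ref{burst}, and the two converse arguments of Section 5.

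\section{Preliminaries}

Hilbert spaces are separable, logarithms are natural, $|X|^2=X^*X$, and identity tensor factors are omitted. For a vector $x$ of a composite system, $x_R$ is the partial state of $|x\rangle\langle x|$ in $R$. A \emph{test} is an operator $0\le T\le I$. A \emph{truncation} is a channel $\Pi[\rho]=Q\rho Q+\tau\Tr\rho(I-Q)$, where $Q$ is a finite-rank projector and $\tau$ is a state supported by $Q$.

Let $\Phi$ be a channel with the Stinespring isometry $V:\H_A\to\H_B\otimes\H_E$. For a state $\rho$ with a purification $x\in\H_A\otimes\H_R$ put $\omega=(Vx)_{BR}$ and
\[
I(\rho,\Phi)=H(\omega\|\omega_B\otimes\omega_R),\qquad
\delta(t,\rho)=\Tr(\omega-e^t\omega_B\otimes\omega_R)_+ .
\]
Neither quantity increases if $\Phi$ is followed by another channel. We write $\delta_n$ for the function $\delta$ of $\Phi^{\otimes n}$. The projector $T$ onto the above positive part satisfies
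\begin{equation}\label{test}
\Tr T\omega\ge\delta(t,\rho),\qquad \Tr T(\omega_B\otimes\omega_R)\le e^{-t}.
\end{equation}
Monotonicity of the relative entropy therefore gives, for $t>0$,
\begin{equation}\label{markov}
t\,\delta(t,\rho)\le I(\rho,\Phi)+\log2 .
\end{equation}

Let $F$ be a positive self-adjoint operator in $\H_A$, shifted so that its spectrum contains $0$. The case $F=0$ is that of an unconstrained channel. Let $F^{(n)}$ be the sum of the $n$ copies of $F$ in $\H_A^{\otimes n}$. Denote by $\H[\Lambda]$ and $\H^{(n)}[\Lambda]$ the spectral subspaces of $F$ and $F^{(n)}$ for $[0,\Lambda]$. The capacity found in \cite{HS} is
\[
C(E)=\sup\{I(\rho,\Phi):\Tr\rho F\le E\},\qquad E>0 .
\]
\emph{We assume throughout that it is finite.} The function $C$ is concave and nondecreasing, so the limit
\[
\kappa=\lim_{E\to\infty}C(E)/E
\]
exists and is finite. For each $E_0>0$ there is a \emph{supporting line}, that is, numbers $a_0\ge0$ and $\mu_0\ge\kappa$ such that $C(E_0)=a_0+\mu_0E_0$ and
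\begin{equation}\label{line}
I(\rho,\Phi)\le a_0+\mu_0\Tr\rho F\quad\text{whenever }\Tr\rho F<\infty .
\end{equation}

A \emph{code} of length $n$ consists of a state shared by Alice and Bob, Alice's encoding channels for $M$ equiprobable messages, and Bob's measurement on the output of $\Phi^{\otimes n}$ and his share. Let $p$ be its average success probability and $\rho^{(n)}$ its average input state. The \emph{mean constraint} is $\Tr\rho^{(n)}F^{(n)}\le nE$. The \emph{peak constraint} requires that $\rho^{(n)}$ be supported by $\H^{(n)}[nE]$. A shared random cyclic shift of the messages makes the error and the input state the same for all messages, so averaging over messages is inessential.

We use the following facts, stated for $n=1$ where the length plays no role.

\begin{enumerate}
\item[(A)] For any $\rho$, $M$ and $p<\delta(\log M,\rho)$ there is a code with $M$ messages, input state $\rho$ and success probability at least $p$. This is Cheng's bound \cite{Ch}. The infinite-dimensional case follows by letting Bob truncate his systems.

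\item[(B)] For a code with $M$ messages and input state $\rho$ there are a purification of $\rho$ and a test $T$ such that $\Tr T\omega=p$ and $\Tr T(\sigma\otimes\omega_R)=1/M$ for all states $\sigma$ \cite{MW}. It suffices to include in $R$ a copy of the message and Bob's share. In particular $\delta(u,\rho)\ge p-e^u/M$.

\item[(C)] Let Alice measure a nonzero projector $P$ on the input and, if the outcome is negative, send a fixed state supported by $P$. By the triangle inequality the new success probability satisfies $\sqrt{p'}\ge\sqrt p-\sqrt{\Tr\rho(I-P)}$.

\item[(D)] For $r<C(E)$ there are codes with $M\ge e^{nr}$ and $p\to1$ obeying the peak constraint. Indeed, take $\rho$ with $\Tr\rho F<E$ and $I(\rho,\Phi)>r'>r$. The quantum Stein lemma, applied to a truncation of $\omega$, gives $\delta_n(nr',\rho^{\otimes n})\to1$. Now use (A), (C) and the law of large numbers.
\end{enumerate}

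For a bounded $W:\H_A\to\H_B\otimes\H_E$ and a positive trace-class operator $\sigma$ in $\H_B$ we write $W\prec\sigma$ if
\[
(Wx)_{BR}\le\sigma\otimes x_R\quad\text{for all }x\in\H_A\otimes\H_R .
\]
Operators defined on a subspace of $\H_A$ are extended by zero. The relation $W\prec\sigma$ implies $\|W\|^2\le\Tr\sigma$ and $WX\prec\|X\|^2\sigma$. The bounded sets of such pairs $(W,\sigma)$ have their weak operator limits among such pairs, and the set of all such pairs is convex. Both facts hold because $\langle z,(Wx)_{BR}z\rangle$ is convex and weakly lower semicontinuous in $W$.

By (A), (B) and the triangle inequality, $W\prec\sigma$ implies
\begin{equation}\label{conv}
\sqrt{\delta(\log M,\rho)}\le\sqrt{\Tr\sigma/M}+\sqrt{\Tr\rho|W-V|^2}.
\end{equation}
If $\dim\H_B=d$ then $V\prec dI_B$, and if $\dim\H_A=d$ then $V\prec d\,\Phi[I_A]$. In both cases
\begin{equation}\label{fin}
\delta(t,\rho)\le d^2/\lfloor e^t\rfloor,\qquad t\ge0 .
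\end{equation}

We also use Ky Fan's minimax theorem \cite{Fan}: $\min_x\sup_y=\sup_y\min_x$ for a function that is convex and lower semicontinuous in $x$ on a compact convex set and concave in $y$ on a convex set.

\begin{lemma}\label{split}
Let $V_0$ be the restriction of $V$ to a subspace $\H_0$, and let $G$ be a bounded operator in $\H_0$ such that $\delta(t,\rho)\le\Tr\rho G$ for all states in $\H_0$. Then there are a state $\sigma$ and an operator $W\prec e^t\sigma$ on $\H_0$ with $|W-V_0|^2\le G$. If $\|G\|\le1/4$, there is also $W'\prec4e^t\sigma$ on $\H_0$ with $V_0^*W'=I$ and $|W'-V_0|^2\le4G$.
\end{lemma}

\begin{proof}
Let $\rho$ have finite rank and purification $x$. Regard $\psi=Vx$ as a Hilbert--Schmidt operator into $\H_B\otimes\H_R$. Then $\psi\psi^*=\omega\le S+Y$, where $S=e^t\omega_B\otimes\omega_R$ and $Y=(\omega-S)_+$. By Douglas' factorization lemma \cite{Do}, $\psi=S^{1/2}C_0+Y^{1/2}C_1$ with contractions $C_0,C_1$.

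Define $W$ on the support of $\rho$ by $Wx=S^{1/2}C_0$. Every vector over this support is obtained from $x$ by an operator acting on $R$. Hence $W\prec e^t\omega_B$. Moreover,
\[
\Tr\rho|W-V_0|^2\le\Tr Y\le\Tr\rho G .
\]
The pairs $(W,\sigma)$ with $W\prec e^t\sigma$ and $\Tr\sigma\le1$ form a weakly compact convex set. The minimax theorem, applied to $\Tr\rho(|W-V_0|^2-G)$, gives one pair that serves all finite-rank $\rho$. Completing $\sigma$ to a state proves the first assertion.

Put $X=W-V_0$ and $D=-V_0^*X$, so that $\|D\|\le\|X\|\le1/2$. Let $W'=W(I-D)^{-1}$. Then $W'\prec4e^t\sigma$, $V_0^*W'=I$, and $W'-V_0=(I-V_0V_0^*)X(I-D)^{-1}$. Finally,
\[
\|X(I-D)^{-1}v\|\le\|Xv\|+\|X\|\,\|(I-D)^{-1}\|\,\|Dv\|\le2\|Xv\|.\qedhere
\]
\end{proof}

\section{The strong converse and the reverse Shannon theorem}

Let $p_n(r,E)$ be the supremum of the success probabilities of codes of length $n$ with $M\ge e^{nr}$ under the peak constraint.

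A \emph{simulation} with $N$ letters is a channel implemented by local operations, a shared state, and one classical message with $N$ values sent from Alice to Bob. Its error is half of its diamond-norm distance from the target channel. Let $\err_n(r,E)$ be the infimum of the errors of simulations of the restriction of $\Phi^{\otimes n}$ to $\H^{(n)}[nE]$ with $N\le e^{nr}$.

For $\nu>0$ define
\[
\eta_\nu(t)=\sup\left\{\frac{t\,\delta(t,\rho)}{1+\Tr\rho F}\ :\ \mathrm{supp}\,\rho\subset\H[t/\nu]\right\}.
\]

\begin{theorem}\label{T1}
For any channel $\Phi$ and any constraint operator $F$ with finite capacity, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\lim_{t\to\infty}\eta_\nu(t)=0$ for every $\nu>\kappa$;
\item[\rm(ii)] $\lim_{n\to\infty}p_n(r,E)=0$ for all $E>0$ and $r>C(E)$;
\item[\rm(iii)] $\lim_{n\to\infty}\err_n(r,E)=0$ for all $E>0$ and $r>C(E)$.
\end{enumerate}
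\end{theorem}

Entanglement and $N$ letters allow decoding of $M$ messages with probability at most $N/M$, since Bob could guess the letter. Hence
\begin{equation}\label{guess}
p_n(r',E)\le e^{-n(r'-r)}+\err_n(r,E).
\end{equation}
By (D), both $p_n(r,E)$ and $\err_n(r,E)$ tend to $1$ for $r<C(E)$. So the threshold in (ii) and (iii) is exact.

The proof rests on an estimate for protocols with \emph{quantum feedback}. Such a protocol starts from a shared state and has $n$ rounds. In each round Alice applies a message-dependent channel to her systems and sends one of them through $\Phi$. Then Bob applies a channel to his systems and returns any part of them to Alice noiselessly. At the end Bob makes a measurement. Codes are a special case.

For a contraction $K$ in $\H_A$, the \emph{$K$-attenuated} success probability is computed by inserting the operation $\rho\mapsto K\rho K^*$ before each use of $\Phi$, without normalization. For $\beta>0$ put $F_\beta=\beta\lceil F/\beta\rceil$. This operator has pure point spectrum, and $F\le F_\beta\le F+\beta$.

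\begin{proposition}\label{att}
Assume {\rm(i)} and \eqref{line}. Let $a>a_0$, $\mu>\mu_0$ and $\beta,s,r>0$. Let $q_n$ be the supremum of the $K$-attenuated success probabilities, with $K=\exp(-s\mu F_\beta/2n)$, over all $n$-round feedback protocols with $M\ge e^{nr}$. Then
\[
\limsup_{n\to\infty}q_n\le e^{-s(r-a)} .
\]
\end{proposition}

No energy constraint is imposed in this proposition. It is proved in Section 4.

\begin{proof}[Proof of Theorem \ref{T1}]
(i)$\Rightarrow$(ii). Take a supporting line at $E$ and choose $a,\mu,\beta$ with $r>a+\mu(E+\beta)$. The operator $X=e^{-s\mu(E+\beta)/2}(K^{\otimes n})^{-1}$ is a contraction in $\H^{(n)}[nE]$. Given a code obeying the peak constraint, let Alice follow her encoding by a channel having $X$ among its Kraus operators. The attenuated success probability of the new code is at least $e^{-s\mu(E+\beta)}p$. Hence
\begin{equation}\label{peak}
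p_n(r,E)\le e^{s\mu(E+\beta)}q_n .
\end{equation}
Apply Proposition \ref{att} and let $s\to\infty$.

(ii)$\Rightarrow$(iii). Let $C(E)<r'<r$ and $M=\lceil e^{nr'}\rceil$. By (A), $\delta_n(\log M,\rho)\le p_n(r',E)$ for all states in $\H^{(n)}[nE]$. Apply Lemma \ref{sim} below to $\Phi^{\otimes n}$ with $N=\lfloor e^{nr}\rfloor$.

(iii)$\Rightarrow$(ii) follows from \eqref{guess}.

(ii)$\Rightarrow$(i). Suppose that (i) fails for some $\nu$, and take $\kappa<\nu''<\nu'<\nu$. For small $\gamma$ the energy $E=1/(\gamma\nu'')$ satisfies $C(E)<1/\gamma$. Use the codes of Lemma \ref{burst} below with $n=\lceil\gamma t\rceil+1$. For large $t$ they obey the peak constraint with this $E$. Their rates tend to $1/\gamma$ and their success probabilities stay away from zero. Thus (ii) fails.
\end{proof}

\begin{lemma}\label{sim}
If $\delta(t,\rho)\le\eta\le1/4$ for all states in $\H_0$, then the restriction of $\Phi$ to $\H_0$ has a simulation with $N$ letters and error at most $4\sqrt\eta+2\sqrt{e^t/N}$.
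\end{lemma}

\begin{proof}
Take $W'$ from Lemma \ref{split} with $G=\eta I$. Since $|W'|^2=I+|W'-V_0|^2$, the isometry $U=W'|W'|^{-1}$ satisfies $\|U-V_0\|\le4\sqrt\eta$ and $U\prec\lambda\sigma$, where $\lambda=4e^t$. It remains to simulate the channel defined by $U$ with error $\sqrt{\lambda/N}$.

Let $\chi\in\H_B\otimes\H_{B'}$ purify $\sigma$. The relation $U\prec\lambda\sigma$ says that the map
\[
\sum_i\langle b_i|\chi\rangle\otimes a_i\mapsto\lambda^{-1/2}\sum_i\langle b_i|Ua_i\rangle\qquad(a_i\in\H_0,\ b_i\in\H_B)
\]
is contractive. So there is a contraction $L$ from $B'A$ to $E$ with $Ua=\sqrt\lambda\,L(\chi\otimes a)$.

The parties share $\chi^{\otimes N}$. Let $L_j$ be $L$ acting on $B'_jA$, and let $X$ be the column operator with entries $\sqrt{\lambda/N}L_j$. Write $X=J|X|$ with an isometry $J$, enlarging the target space of the first entry if necessary. Alice applies $J$, measures the index $j$ and sends it. Bob outputs $B_j$.

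Let $v=\chi^{\otimes N}\otimes x$, where $x$ is a purified input. If the state after Alice's operation were the unit vector $Xv$, the output would be exactly $(Ux)_{BR}$. Put $Y_j=\lambda|L_j|^2-I$. The partial expectation of $Y_j$ in the $j$-th copy of $\chi$ is $U^*U-I=0$. Therefore the vectors $Y_jv$ are mutually orthogonal, and $\|Y_jv\|^2\le\lambda$. Hence
\[
\|Jv-Xv\|\le\|(|X|^2-I)v\|=\Big\|\frac1N\sum_jY_jv\Big\|\le\sqrt{\lambda/N}.\qedhere
\]
\end{proof}

\begin{lemma}\label{burst}
Let $0<\nu'<\nu$, $0<\eta\le1$ and $\limsup_t\eta_\nu(t)>\eta$. For each sufficiently small $\gamma>0$ there are arbitrarily large $t$ with the following property. For every $n\ge\gamma t+1$ there is a code of length $n$ with $M=\lfloor e^t/t^2\rfloor$ and $p\ge\gamma\eta/8$ whose inputs are supported by $\H^{(n)}[1+t/\nu']$.
\end{lemma}

\begin{proof}
Take a large $t$ and a state $\rho$ in $\H[t/\nu]$ with $t\delta(t,\rho)\ge\eta(1+w)$, where $w=\Tr\rho F$. Put $m=\lceil\gamma t/(1+w)\rceil$. With $T$ from \eqref{test}, the test $I-(I-T)^{\otimes m}$ shows that
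\[
\delta_m(\log M,\rho^{\otimes m})\ge1-e^{-\gamma\eta}-m/t^2>\gamma\eta/2 .
\]
By (A) there is a code of length $m$ with input $\rho^{\otimes m}$ and $p\ge\gamma\eta/2$.

The energies $F_1,\dots,F_m$ of its inputs are independent, lie in $[0,t/\nu]$ and have mean $w$. If their sum $S$ exceeds $t/\nu'$, then
\[
\sum_{i\ne j}F_iF_j\ge S(S-t/\nu)\ge bt^2,\qquad b=\frac1{\nu'}\Big(\frac1{\nu'}-\frac1\nu\Big).
\]
The left side has mean $m(m-1)w^2\le2\gamma^2t^2$. So $\Pb(S>t/\nu')\le2\gamma^2/b$, which is at most $\gamma\eta/8$ for small $\gamma$. Apply (C) with the projector onto $\H^{(m)}[t/\nu']$. Fill the remaining $n-m$ positions with a state in $\H[1/n]$.
\end{proof}

\section{The estimate for attenuated protocols}

\begin{proof}[Proof of Proposition \ref{att}]
Fix $\nu\in(\mu_0,\mu)$. Inequality \eqref{line} and the bound
\begin{equation}\label{tail}
t\,\delta(t,\rho)\le\eta_\nu(t)(1+\Tr\rho F),\qquad\mathrm{supp}\,\rho\subset\H[t/\nu],
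\end{equation}
remain true, with the same function $\eta_\nu$, when $F$ is replaced by $F_\beta$. We use nothing else, and from now on write $F$ for $F_\beta$.

Truncate the shared state and the outputs of $\Phi$ and of all local operations. On the channel inputs use projectors commuting with $F$. For fixed $n$, the attenuated success probability converges as the projectors increase to the identity. The truncated channels still satisfy \eqref{line} and \eqref{tail}. So we may assume that all spaces are finite-dimensional, provided our bounds do not depend on the dimensions.

Put $\theta=s/n$, fix $L>0$, and take $\sigma,P,W,\alpha$ from Lemma \ref{main} below. Fix a message, purify the shared state and dilate all local operations to isometries. Let $\phi_j,\phi'_j,\phi''_j$ be the vectors before the $j$-th channel use when every use is represented by $VK$, $VPK$, $WK$, respectively. The index $n+1$ refers to the final vectors.

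We first compare these vectors. Since $(I-P)K^2\le(e^{\mu L}-1)^{-1}(I-K^2)$, we have
\[
\|\phi_{j+1}-\phi'_{j+1}\|^2\le\|\phi_j-\phi'_j\|^2+\frac{\|\phi_j\|^2-\|\phi_{j+1}\|^2}{e^{\mu L}-1}.
\]
Hence $\|\phi_{n+1}-\phi'_{n+1}\|^2\le(e^{\mu L}-1)^{-1}$.

Next put
\[
b_j=\|\phi''_j\|^2,\qquad w_j=b_j-\|K\phi''_j\|^2,\qquad d_j=\|(W-VP)K\phi''_j\|^2 .
\]
The ranges of $W-VP$ and $VP$ are orthogonal. Therefore
\[
\|\phi''_{j+1}-\phi'_{j+1}\|^2\le\|\phi''_j-\phi'_j\|^2+d_j,\qquad b_{j+1}\le b_j-w_j+d_j .
\]
From \eqref{Wprop} and $\theta\mu FK^2\le I-K^2$ we get $d_j\le\alpha(\theta b_j+w_j/\mu)$. For large $n$ this gives $b_{j+1}\le(1+\theta)b_j-w_j/2$. So $b_j\le e^s$ and $\sum_jw_j\le2(1+se^s)$. Consequently
\[
\|\phi''_{n+1}-\phi'_{n+1}\|^2\le\sum_jd_j=O(\alpha)\to0 .
\]

It remains to bound the success probability for $\phi''$. At each stage let $\tau$ be the state Bob would hold if $\Phi$ were replaced by the channel with constant output $\sigma$. This state does not depend on the message. Its support contains that of $\phi''_{\rm Bob}$, since $\sigma$ is faithful. Consider
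\[
\mathcal N=\|\tau^{-\theta/2}\phi''_{\rm Bob}\tau^{-\theta/2}\|_{1/(1-\theta)}
=\max_\xi\langle\phi'',(\tau^{-\theta}\otimes\xi^\theta)\phi''\rangle ,
\]
where $\xi$ runs over the states of all systems not held by Bob.

Initially $\mathcal N=1$. Alice's operations leave $\mathcal N$ unchanged. Bob's operations, including the feedback and the final measurement, do not increase it, by monotonicity of the sandwiched R\'enyi divergence of order $1/(1-\theta)$ \cite{FL}.

For a channel use we apply the following result of \cite{DJKR}: if a completely positive map $\Gamma$ satisfies $\|\Gamma[X]\|_q\le c\|X\|_q$ for all $X\ge0$, then so does $\Gamma\otimes\mathrm{Id}$. After the use, the expectation defining $\mathcal N$ equals
\[
\langle\phi''_j,(\tau^{-\theta}\otimes(\Gamma\otimes\mathrm{Id})[\xi^\theta])\phi''_j\rangle,
\]
with $\Gamma$ from Lemma \ref{main}. So each use multiplies $\mathcal N$ by at most $e^{\theta a}$.

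Let $t_m$ be the probability of the outcome $m$ in the final state $\tau$. It follows that the message $m$ is decoded correctly with weight at most $e^{n\theta a}t_m^\theta$. Since $\sum_mt_m=1$, the average of these weights is at most
\begin{equation}\label{renyi}
e^{n\theta a}M^{-\theta}\le e^{-n\theta(r-a)} .
\end{equation}
Thus $\sqrt{q_n}\le e^{-s(r-a)/2}+(e^{\mu L}-1)^{-1/2}+o(1)$. Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{lemma}\label{main}
Let all spaces be finite-dimensional. Assume \eqref{line} and \eqref{tail}, where $\eta_\nu(t)\to0$ and $\mu_0<\nu<\mu$. Let $a>a_0$, $L>0$ and $K=e^{-\theta\mu F/2}$. For all sufficiently small $\theta>0$ there are a faithful state $\sigma$, the projector $P$ onto some $\H[\Lambda]$ with $\Lambda\ge L/\theta$, and an operator $W=WP$ such that
\begin{equation}\label{Wprop}
PV^*W=P,\qquad|W-VP|^2\le\alpha\theta(I+F),
\end{equation}
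and such that the map $\Gamma[X]=KW^*(\sigma^{-\theta}\otimes X)WK$ satisfies
\[
\|\Gamma[X]\|_{1/\theta}\le e^{\theta a}\|X\|_{1/\theta},\qquad X\ge0 .
\]
Here $\alpha=\alpha(\theta)\to0$ as $\theta\to0$. The function $\alpha$ and the range of $\theta$ depend only on $a_0,\mu_0,a,\mu,\nu,L$ and $\eta_\nu$.
\end{lemma}

\begin{proof}
The constants $c$ and the symbols $o(\cdot)$ below depend only on the listed data. Choose $\gamma\in(0,1/2)$ such that
\[
a_0+4\gamma<a,\qquad \mu_1=\nu\,\frac{1+\gamma}{1-\gamma}<\mu .
\]

\emph{Construction.} Let $P_k$ project onto $\H[k/\nu]$. On this subspace $G=\eta_\nu(k)(I+F)/k$ has norm at most $1/4$ for all integers $k\ge k_1$. Lemma \ref{split} gives operators $W_k\prec4e^k\sigma_k$ with
\[
PV^*W_k=P\ \text{ for }P=P_k,\qquad|W_k-VP_k|^2\le4\eta_\nu(k)(I+F)/k .
\]

The function
\[
H(\omega\|\sigma\otimes\omega_R)=H(B|E)_{V\rho V^*}-\Tr\Phi[\rho]\log\sigma
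\]
is concave in $\rho$ and convex in $\sigma$. Its infimum over faithful states $\sigma$ is $I(\rho,\Phi)$. By \eqref{line} and the minimax theorem, there is a faithful state $\sigma_*$ for which it is at most $a_0+\gamma+\mu_0\Tr\rho F$ for all $\rho$. Put
\[
\sigma=e^{-\gamma}\sigma_*+(1-e^{-\gamma})\sum_{k\ge k_1}\frac{k_1}{k(k+1)}\sigma_k,\qquad
\ell=\lceil\nu L/\theta\rceil,\quad P=P_\ell,\quad W=W_\ell .
\]
Then \eqref{Wprop} holds with $\alpha=4\eta_\nu(\ell)/(\nu L)$, and $W_k\prec ck^2e^k\sigma$ for all $k\ge k_1$.

\emph{The information observable.} Let $y\in P\H_A\otimes\H_R$ be a unit vector, with $\H_R$ the support of $y_R$. Let $\xi$ be a faithful state in $\H_E$. Put $\psi=Vy$ and
\[
Z=\log(\xi+\gamma\psi_E)-\log(\sigma\otimes y_R).
\]
This is a variant of the log-likelihood ratio of Nussbaum and Szko\l a \cite{NS}. The symbols $\Pb,\Ex$ refer to the distribution of $Z$ in $\psi$, or of $F$ in $y$. Put $f=1+\Ex F$.

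Since $\Tr\psi_E\log(\xi+\gamma\psi_E)\le-H(\psi_E)+\gamma$ and $\sigma\ge e^{-\gamma}\sigma_*$, we have
\begin{equation}\label{mean}
\Ex Z\le a_0+3\gamma+\mu_0\Ex F .
\end{equation}

If a bipartite vector $v$ has first partial state at most $S>0$, then $\langle v,(S^{-1}\otimes X)v\rangle\le\Tr X$ for $X\ge0$. Indeed, both partial states of $S^{-1/2}v$ are at most $I$. Applying this to $\psi$ and to $W_ky$ gives
\begin{equation}\label{exp}
\Ex e^{-Z}\le1/\gamma,\qquad\langle W_ky,e^ZW_ky\rangle\le ck^2e^k .
\end{equation}
In particular, $\Ex Z_-^2\le c$ and $\Ex|Z|\le cf$.

For large $u$ take $k=\lceil(1-\gamma)u\rceil$ and write
\[
\psi=V(I-P_k)y+(VP_k-W_k)y+W_ky .
\]
Applying the spectral projector $\{Z>u\}$ and using \eqref{exp}, we obtain
\begin{equation}\label{three}
\sqrt{\Pb(Z>u)}\le\sqrt{\Pb(F>k/\nu)}+\sqrt{4\eta_\nu(k)f/k}+\sqrt{ck^2e^{k-u}} .
\end{equation}
Hence for all $u>0$
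\begin{equation}\label{Ztail}
\Pb(Z>u)\le(1+\gamma)\,\Pb\big(\nu F>(1-\gamma)u\big)+f\zeta(u)/u ,
\end{equation}
where $\zeta$ is a bounded function, depending only on the listed data, that tends to zero at infinity.

\emph{The exponential moment.} Let $Z'=\min(Z,2\ell)$ and $Y=e^{\theta Z'}-I$. Since $\theta\ell\le c$, we have
\[
\|Y\|\le c,\qquad |Y|\le c\theta|Z|,\qquad e^{\theta Z}\le I+Y+ce^{Z-2\ell}.
\]
By \eqref{Wprop}, $Wy=\psi+v$ with $v\perp\psi$ and $\|v\|^2\le\alpha\theta f$. Also $\|Y\psi\|^2\le c\,\Ex|Y|\le c\theta f$. Together with \eqref{exp} this gives
\begin{align}
\langle Wy,e^{\theta Z}Wy\rangle&\le1+\Ex Y+2\|Y\psi\|\|v\|+c\|v\|^2+c\ell^2e^{-\ell}\notag\\
&\le1+\Ex Y+o(\theta)f .\label{pert}
\end{align}

Let $g(z)=e^z-1-z$. We use $g(z)\le z^2/2$ for $z\le0$, as well as $g'(z)\le ze^z$ and $(1+\gamma)g(z)\le g((1+\gamma)z)$ for $z\ge0$. By \eqref{Ztail},
\begin{align*}
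\Ex Y&\le\theta\,\Ex Z+c\theta^2+\int_0^{2\ell}\theta g'(\theta u)\Pb(Z>u)\,du\\
&\le\theta\,\Ex Z+c\theta^2+\Ex g(\theta\mu_1F)+c\theta^2f\int_0^{2\ell}\zeta(u)\,du .
\end{align*}
The last term is $o(\theta)f$. Combine this with \eqref{mean} and \eqref{pert}, recalling that $\mu_1>\mu_0$. For small $\theta$ we get
\begin{equation}\label{moment}
\langle Wy,e^{\theta Z}Wy\rangle\le\theta a+\Ex e^{\theta\mu_1F}\le e^{\theta a}\big(\Ex e^{\theta\mu F}\big)^{1-\theta}.
\end{equation}
The second inequality follows from Jensen's inequality once $\mu_1\le(1-\theta)\mu$.

\emph{The norm of $\Gamma$.} Let $x$ purify a state $\rho$ supported by $P$, and take $y=Kx/\|Kx\|$. Then $\Ex e^{\theta\mu F}=\|Kx\|^{-2}$ and $\|Kx\|^2y_R\le x_R$. By operator monotonicity of $t^\theta$ and \eqref{moment},
\[
\Tr\rho^{1-\theta}\Gamma[\xi^\theta]=\langle x,(\Gamma[\xi^\theta]\otimes x_R^{-\theta})x\rangle
\le\|Kx\|^{2-2\theta}\langle Wy,e^{\theta Z}Wy\rangle\le e^{\theta a}.
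\]
The supremum of the left side over $\rho$ is $\|\Gamma[\xi^\theta]\|_{1/\theta}$. Faithful states $\xi$ are dense, so the lemma follows.
\end{proof}

\section{The capacity with nonvanishing error under the mean constraint}

Let $M_n(\varepsilon,E)$ be the supremum of the numbers of messages of codes of length $n$ with $p\ge1-\varepsilon$ under the mean constraint. For feedback protocols this constraint reads $\sum_j\Tr\rho_jF\le nE$, where $\rho_j$ is the average input state in the $j$-th round.

\begin{theorem}\label{T2}
The relation
\begin{equation}\label{formula}
\lim_{n\to\infty}\frac1n\log M_n(\varepsilon,E)=C\Big(\frac E{1-\varepsilon}\Big),\qquad E>0,\quad0<\varepsilon<1,
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item condition {\rm(i)} of Theorem \ref{T1} is satisfied;
\item $F$ has discrete spectrum, i.e.\ $\dim\H[\Lambda]<\infty$ for all $\Lambda$, and $\Phi$ is arbitrary.
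\end{enumerate}
In case 1 it remains true when quantum feedback is allowed.
\end{theorem}

The formula of \cite{HS} is the limit $\varepsilon\to0$ of \eqref{formula}. Case 2 means that the sets $\{\rho:\Tr\rho F\le E\}$ are compact \cite{H}.

\begin{proof}
The lower bound uses the idea of \cite{WW}. Take $q\in(1-\varepsilon,1)$ and $E'<E/q$. With probability $q$ Alice uses a code from (D) with energy $E'$. Otherwise she sends a fixed state of sufficiently small energy. Every rate below $C(E')$ is thus achieved, and we let $E'\to E/(1-\varepsilon)$.

For the upper bound take a supporting line at $E/(1-\varepsilon)$. It suffices to prove that for $r>a_0$ every sequence of admissible protocols with $n\to\infty$ and $M\ge e^{nr}$ satisfies
\begin{equation}\label{goal}
(r-a_0)\limsup p\le\mu_0E .
\end{equation}

\emph{Case 1.} Take $a\in(a_0,r)$, $\mu>\mu_0$ and $\beta,s>0$. Dilate the whole feedback protocol, including the choice of the message and the measurement, to isometries. Let $T$ be the projector onto correct decoding. Insert $K_z=\exp(-z\mu F_\beta/2n)$ before each channel use. Denote by $\phi_j(z)$ the vector before the $j$-th insertion and by $\phi(z)$ the final vector. The function
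\[
u(z)=e^{z(r-a)/2}\,T\phi(z)+(I-T)\phi(z)
\]
is bounded and continuous in the strip $0\le\mathrm{Re}\,z\le s$ and analytic inside it.

On the line $\mathrm{Re}\,z=0$ we have $\|u\|=1$. On the line $\mathrm{Re}\,z=s$ the unitary factor of $K_z$ can be absorbed into Alice's operations. So Proposition \ref{att} gives $\|u\|^2\le3$ on this whole line for large $n$. By the three lines theorem,
\begin{equation}\label{lines}
\|\phi(x)\|^2+(e^{x(r-a)}-1)\|T\phi(x)\|^2\le3^{x/s},\qquad0\le x\le s .
\end{equation}

Fix $n$ and let $x\to0$. The vectors $\phi_i(0)$ have finite energy, so dominated convergence gives
\[
\|\phi_j(x)-\phi_j(0)\|\le\sum_{i<j}\|(I-K_x)\phi_i(0)\|=o(\sqrt x).
\]
Therefore
\[
1-\|\phi(x)\|^2=\sum_j\|(I-K_x^2)^{1/2}\phi_j(x)\|^2\le x\mu(E+\beta)+o(x).
\]
The first-order terms of \eqref{lines} now give $(r-a)p\le\mu(E+\beta)+s^{-1}\log3$. Since $a,\mu,\beta,s$ are arbitrary, \eqref{goal} follows.

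\emph{Case 2.} We compare $\Phi$ with a truncation to which Theorem \ref{T1} applies. Let $\bar\rho_n$ be the mean of the $n$ partial states of $\rho^{(n)}$. Passing to a subsequence, assume that $p$ tends to its upper limit and $\bar\rho_n\to\rho_*$. Then $\Tr\rho_*F\le E$.

Take $\mu>\mu_0$ and $\gamma\in(0,1)$ with $b=a_0+2\gamma<r$. Put
\[
h(x,y)=(x+y)\log(x+y)-x\log x-y\log y .
\]
Let $P$ project onto $\H[\Lambda]$, with $\Lambda$ so large that
\begin{equation}\label{Lambda}
\Tr\rho_*F(I-P)\le\gamma,\qquad2a_0E/\Lambda+2h(1+1/\gamma,\,2E/\Lambda)\le\gamma .
\end{equation}
Along increasing truncations $\Pi$ with a common $\tau$, the value $I(\rho,\Pi\circ\Phi)$ increases to $I(\rho,\Phi)$. These functions are continuous on the states of the finite-dimensional space $\H[\Lambda]$ \cite{HS2}. By Dini's theorem we can fix $\Psi=\Pi\circ\Phi$ such that on those states
\[
\Delta(\rho)=I(\rho,\Phi)-I(\rho,\Psi)\le\gamma^2 .
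\]

For each $n$ we may further truncate the inputs by a spectral projector of $F$, with $\tau$ a ground state, and the outputs by a $\Pi'$ with $\Pi\circ\Pi'=\Pi$. If these truncations are fine enough, they change $p$ and $\bar\rho_n$ by $o(1)$. They increase neither the energy nor $\Delta$. So the entropy calculations below may be made in finite dimensions.

We use Frenkel's formula \cite{Fr}, in the form given in \cite{HT}:
\[
H(\omega\|\tau)=\int_0^\infty\big[\Tr(\omega-e^u\tau)_++e^{-u}\,\Tr(\tau-e^u\omega)_+\big]du .
\]
Both terms of the integrand are monotone under channels. Hence, at the state $\rho^{(n)}$,
\begin{equation}\label{diff}
\int_{nb}^\infty(\delta_n^\Phi-\delta_n^\Psi)\,du\le I(\rho^{(n)},\Phi^{\otimes n})-I(\rho^{(n)},\Psi^{\otimes n})\le n\Delta(\bar\rho_n).
\end{equation}
For the last step, dilate $\Pi$ to an isometry $B\to B_1B_2$ with output $B_1$. Then $\Delta=H(B_2|B_1)+H(B_2|E)$, which is subadditive and concave. We now estimate the three terms of \eqref{diff}.

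First, by (B), $\int_{nb}^\infty\delta_n^\Phi\,du\ge n(r-b)p-1$.

Second, extend $\Delta$ homogeneously to positive operators. Being concave and nonnegative, it is monotone. As a sum of two conditional entropies, it satisfies
\[
\Delta(X+Y)\le\Delta(X)+\Delta(Y)+2h(\Tr X,\Tr Y).
\]
Apply this to the right side of
\[
\bar\rho_n\le(1+1/\gamma)P\bar\rho_nP+(1+\gamma)(I-P)\bar\rho_n(I-P).
\]
Using $\Tr\bar\rho_n(I-P)\le E/\Lambda$, \eqref{line} and \eqref{Lambda}, we get
\[
\Delta(\bar\rho_n)\le3\gamma+(1+\gamma)\mu\Tr\bar\rho_nF(I-P).
\]

Third, let $d$ be the output dimension of $\Psi$. For a sufficiently large $\Lambda'\ge\Lambda$ the operator $F'=\min(F,\Lambda')$ satisfies
\begin{equation}\label{cut}
I(\rho,\Psi)\le a_0+\gamma+\mu\Tr\rho F'\quad\text{for all }\rho .
\end{equation}
This is trivial if $\mu\Tr\rho F'\ge2\log d$. Otherwise $\rho$ has weight at most $2\log d/(\mu\Lambda')$ outside $\H[\Lambda']$, and its normalized projection $\rho'$ onto this subspace satisfies $\Tr\rho'F\le\Tr\rho F'$. The function $I(\cdot,\Psi)$ is the sum of the entropy and a conditional entropy of a $d$-dimensional system, so it is uniformly continuous \cite{AF,Kuz}. Thus \eqref{cut} follows from \eqref{line} for $\rho'$.

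By \eqref{fin} the pair $(\Psi,F')$ satisfies (i), and hence (ii). Apply (ii) with energy $(v-b)/\mu$, at which the capacity is at most $v-\gamma$ by \eqref{cut}. Together with (A) and (C) this gives, for each $v>b$,
\[
\delta_n^\Psi(nv,\rho^{(n)})\le\Pb\big(\mu F'^{(n)}>n(v-b)\big)+o(1),
\]
where the probability refers to $\rho^{(n)}$. The left side is also at most $d^{2n}/\lfloor e^{nv}\rfloor$. By dominated convergence,
\[
\frac1n\int_{nb}^\infty\delta_n^\Psi\,du\le\mu\Tr\bar\rho_nF'+o(1).
\]

Now insert the three estimates into \eqref{diff}. We have $F'+F(I-P)=F+F'(I-P)$. Since $F'$ is bounded, $\Tr\bar\rho_nF'(I-P)\to\Tr\rho_*F'(I-P)\le\gamma$. Thus
\[
(r-b)\lim p\le(1+\gamma)\mu(E+\gamma)+3\gamma ,
\]
and \eqref{goal} follows as $\gamma\to0$ and $\mu\to\mu_0$.
\end{proof}

\section{On channels with sublinear capacity}

Condition (i) implies the simpler condition
\begin{equation}\label{local}
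\lim_{t\to\infty}\ t\sup\{\delta(t,\rho):\mathrm{supp}\,\rho\subset\H[\Lambda]\}=0\quad\text{for every }\Lambda>0 .
\end{equation}

\begin{theorem}\label{T3}
{\rm1)} If \eqref{local} fails, then for all $r,E>0$ neither $p_n(r,E)$ nor $\err_n(r,E)$ tends to zero.

{\rm2)} If $\kappa=0$, then \eqref{local}, conditions {\rm(i)--(iii)} of Theorem \ref{T1}, and relation \eqref{formula} are all equivalent.
\end{theorem}

Thus, for $\kappa=0$, the strong converse threshold and the simulation rate are either both equal to $C(E)$ for all $E$, or both infinite for all $E$.

For $F=0$ the criterion has a direct operational meaning. Let $p(M)$ be the optimal success probability for $M$ messages and \emph{one} channel use. By (A) and (B),
\[
\sup_\rho\delta(\log M,\rho)\le p(M)\le\sup_\rho\delta(\tfrac12\log M,\rho)+M^{-1/2}.
\]
So an unconstrained channel of finite capacity obeys the strong converse and the reverse Shannon theorem if and only if $p(M)\log M\to0$.

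\begin{proof}
1) If \eqref{local} fails for some $\Lambda$, then the hypothesis of Lemma \ref{burst} holds for every $\nu$, with one $\eta>0$ and with states in $\H[\Lambda]$. Choose $\nu'>2r/E$, a small $\gamma<1/(2r)$, and $n=\lfloor r^{-1}\log M\rfloor$. The resulting codes show that $p_n(r,E)\not\to0$. Since $r$ is arbitrary, \eqref{guess} gives the assertion on simulation.

2) By Theorems \ref{T1} and \ref{T2} it remains to show that \eqref{formula} implies \eqref{local} and that \eqref{local} implies (i).

Suppose that \eqref{local} fails for $\Lambda$. Take the codes in the proof of Lemma \ref{burst} without applying (C), and pad them to length $n=\lceil\gamma t\rceil+1$ with states in $\H[\Lambda]$. They have energy at most $n\Lambda$, success probability at least $\gamma\eta/2$, and rates tending to $1/\gamma$. Since $\kappa=0$, we have $C(2\Lambda/(\gamma\eta))<1/\gamma$ for small $\gamma$. This contradicts \eqref{formula}.

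Now assume \eqref{local} and fix $\nu,\gamma>0$. Choose $\Lambda$ such that $C(E)+\log2\le\gamma E$ for $E\ge\Lambda$. By \eqref{markov}, $t\delta(t,\rho)\le\gamma\Tr\rho F$ for states in $\H[t/\nu]\ominus\H[\Lambda]$. For large $t$ we also have $t\delta(t,\rho)\le\gamma$ for states in $\H[\Lambda]$.

Apply the first part of Lemma \ref{split} to these two subspaces and add the resulting operators. We obtain $W\prec2e^t(\sigma_1+\sigma_2)$ with $|W-V|^2\le2\gamma(I+F)/t$ on $\H[t/\nu]$. By \eqref{conv} with $M=\lfloor e^{2t}\rfloor$, states in this subspace satisfy
\[
\delta(2t,\rho)\le8e^t/M+4\gamma(1+\Tr\rho F)/t .
\]
So $\limsup_t\eta_{2\nu}(t)\le8\gamma$, and (i) follows.
\end{proof}

\begin{corollary}\label{gibbs}
Let $\Tr e^{-\lambda F}<\infty$ for all $\lambda>0$. Then for every channel $\Phi$ relation \eqref{formula} holds, with or without quantum feedback, and $p_n(r,E)$ and $\err_n(r,E)$ tend to zero exponentially for $r>C(E)$.
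\end{corollary}

This covers all channels, Gaussian or not, whose input is a finite system of oscillators.

\begin{proof}
We have $I(\rho,\Phi)\le2H(\rho)\le2\lambda\Tr\rho F+2\log\Tr e^{-\lambda F}$ for all $\lambda>0$. So $C$ is finite and $\kappa=0$. Condition \eqref{local} follows from \eqref{fin}, and Theorems \ref{T2} and \ref{T3} apply.

For the exponential decay, note that $(\dim\H[k/\nu])^2\le e^k$ for large $k$. In the proof of Lemma \ref{main} we may therefore take $W_k=VP_k$. The middle term of \eqref{three} disappears, and the last term of \eqref{Ztail} can be replaced by $ce^{-\gamma u/2}$. For $\theta<\gamma/4$ and any $y$ we can then integrate up to infinity:
\[
\Ex e^{\theta Z}\le1+\theta\,\Ex Z+c\theta^2+\Ex g(\theta\mu_1F).
\]
So \eqref{moment}, and with it the bound on $\Gamma$, holds with $P=I$ and $W=V$ for a fixed small $\theta$.

Now \eqref{renyi} bounds the attenuated success probability itself. By \eqref{peak} with $s=n\theta$,
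\[
p_n(r,E)\le e^{-n\theta(r-a-\mu(E+\beta))}.
\]
Lemma \ref{sim} transfers the exponential decay to $\err_n$.
\end{proof}

One case is not settled here. If $\kappa>0$, we have no necessary and sufficient condition for \eqref{formula} when $F$ does not have discrete spectrum, or when feedback is allowed.

\section{Appendix: two examples}

\textbf{Example 1.} This is a variant of the classical counterexamples to the strong converse, cf.\ \cite[Ch.~22]{PW}. Let $F=0$ and let $\epsilon_k\in(0,1]$ be nonincreasing. The channel measures in a basis $|k,i\rangle$, where $k\ge1$ and $1\le i\le2^k$. It outputs the result with probability $\epsilon_k/k$ and an erasure symbol otherwise. Comparison with the output state that has weight $1/2$ on the erasure and $2^{-2k-1}$ on $|k,i\rangle$ gives $C\le4\log2$.

For the uniform state on level $k$ and $e^t=2^{k-1}$ we have $\delta=\epsilon_k/(2k)$. So for $\epsilon_k\equiv1$ condition \eqref{local} fails. The capacity is finite, but no finite rate suffices for simulation.

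Now let $\epsilon_k\to0$. Remove from $V$ the unerased branches of the levels above $k$. This gives $W\prec\sigma$ with $\Tr\sigma\le2^{k+1}$ and $|W-V|^2\le\epsilon_k/k$. By \eqref{conv} with $M=4^k$, condition \eqref{local} holds, and with it the strong converse. On the other hand, repeating one symbol of level $k=\lceil nr/\log2\rceil$ gives rate $r$ with $p\ge1-e^{-n\epsilon_k/k}$. So the convergence in (ii) can be arbitrarily slow.

\medskip
\textbf{Example 2.} Let $F|j\rangle=(\log j)|j\rangle$, $j\ge1$, and let $\Phi$ be the quantum erasure channel with erasure probability $1/2$. Then $I(\rho,\Phi)=H(\rho)$ and $\Tr e^{-\lambda F}<\infty$ for $\lambda>1$. Hence $\kappa\le1$.

The uniform state on the first $d\ge4$ basis vectors has $\delta(t,\rho)=1/4$ at $t=\log(d^2/2)$, and it is supported by $\H[2t/3]$. So (i) fails for $\nu=3/2$, although \eqref{local} holds by \eqref{fin} and \eqref{formula} holds by Theorem \ref{T2}. Thus the assumption $\kappa=0$ cannot be dropped from Theorem \ref{T3}, and ``all $\lambda$'' cannot be replaced by ``some $\lambda$'' in Corollary \ref{gibbs}.

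\end{document}
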